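\documentclass[11pt,reqno]{amsart}
\usepackage[scale=0.8,letterpaper]{geometry}
\usepackage{amssymb,mathrsfs,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathscr F}
\newcommand{\X}{\mathscr X}
\newcommand{\M}{\mathscr M}
\newcommand{\Open}{\mathscr O}
\newcommand{\Curve}{\mathscr C}
\newcommand{\uu}{\mathfrak u}
\newcommand{\vv}{\mathfrak v}
\newcommand{\ceq}{\coloneqq}

\begin{document}

\title[A short construction of wave-borne vortices]{A short construction of vortex-carrying solitary gravity waves of large amplitude}
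\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Varholm, Walsh, and Wheeler proved that, at every supercritical Froude number, a global curve of solitary gravity waves carrying a point vortex issues from the uniform flow. In this paper, we give a short proof of their theorem, based on one scalar equation for the logarithm of the conformal factor on the free surface. Monotonicity comes from the positivity of a convolution kernel, and compactness from an explicit formula and an $L^1$ estimate. Apart from abstract analytic continuation theory, only classical function theory is needed. The proof also sharpens the conclusion: unless the curve closes up, the derivative of the conformal map at the crest tends to infinity, and the circulation is bounded in every case.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A point vortex near a flat bed drifts along it, driven by its mirror image. When the water has a free surface, the vortex also raises a wave, and one may ask whether the two can travel together without changing form.

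For gravity waves without surface tension, this question was answered by Chen, Varholm, Walsh, and Wheeler~\cite{CVWW}. They let a weak vortex enter a supercritical uniform stream through the bed, and continued the resulting solutions to large amplitude in a formulation that permits overhanging surfaces. Most of their proof is spent on a nonlinear elliptic boundary value problem, for which monotonicity, Fredholmness, compactness, and regularity each call for separate machinery.

In this paper, we obtain all four properties from elementary facts about one convolution operator. This gives a shorter proof of their main theorem, \cite[Theorem~1.1]{CVWW}, with a somewhat stronger conclusion.

\subsection{The wave-borne point vortex problem}

We use the formulation of~\cite{CVWW}. Work in the frame of the wave, with $z=x+iy$, and in units where the depth and the speed of the stream at infinity equal $1$. Gravity then has strength $g\ceq 1/F^2$, where $F$ is the Froude number. We assume throughout that $F^2>1$, so that $0<g<1$. The fluid domain $\mathscr D$ lies between the bed $\mathscr B=\{y=0\}$ and a free surface $\mathscr S$, which need not be a graph. If a vortex of strength $\gamma$ is in equilibrium at $ib$, the velocity $(\uu,\vv)$ satisfies
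\begin{subequations}
\begin{alignat}{2}
 &\uu-i\vv \text{ is holomorphic} &\qquad&\text{in }\mathscr D\setminus\{ib\},\label{euler}\\
 &\uu+i\vv \text{ is tangential} &&\text{on }\mathscr S\cup\mathscr B,\label{kinematic}\\
 &\uu^2+\vv^2=1-2g(y-1) &&\text{on }\mathscr S,\label{dynamic}\\
 &\uu-i\vv=\frac{\gamma}{2\pi i(z-ib)}+O(|z-ib|) &&\text{as }z\to ib.\label{kirchhoff}
\end{alignat}
\end{subequations}

Write $\zeta=\xi+i\eta$ and set $\Omega\ceq\{|\eta|<1\}$, $\Omega_+\ceq\{0<\eta<1\}$, and $\Gamma\ceq\{\eta=1\}$. Fix an integer $k\ge0$ and $\alpha\in(0,1)$. We seek $\mathscr D=f(\Omega_+)$, $\mathscr S=f(\Gamma)$, and $ib=f(i\beta)$, where $f$ is holomorphic in $\Omega$ and
\begin{equation}\label{class}
 f(-\zeta)=-f(\zeta),\qquad f(\bar\zeta)=\overline{f(\zeta)},\qquad f_\zeta-1\in C_0^{k+2+\alpha}(\overline\Omega).
\end{equation}
Conditions \eqref{euler} and \eqref{kinematic} are met by taking $(\uu-i\vv)\circ f=W_\zeta/f_\zeta$, with
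\begin{equation}\label{potential}
 W_\zeta=1-\frac{m}{\cosh\pi\zeta-\cos\pi\beta},\qquad m\ceq-\frac\gamma2\sin\pi\beta .
\end{equation}
The Bernoulli condition \eqref{dynamic} then reads
\begin{equation}\label{bernoulli}
 \frac{a^2}{|f_\zeta|^2}=1-2g(\im f-1)\quad\text{on }\Gamma,\qquad
 a(\xi)\ceq W_\zeta(\xi+i)=1+\frac{m}{\cosh\pi\xi+\cos\pi\beta}.
\end{equation}
At $i\beta$, the Laurent series of $W_\zeta$ has residue $\gamma/(2\pi i)$ and constant term $1+\frac\gamma4\cot\pi\beta$, while that of $f_\zeta/(f-ib)$ has residue $1$ and constant term $f_{\zeta\zeta}/(2f_\zeta)$. Hence \eqref{kirchhoff} amounts to
\begin{equation}\label{vortex}
 \frac{f_{\zeta\zeta}(i\beta)}{f_\zeta(i\beta)}=\pi i\kappa,\qquad
 \gamma=-\frac{4\sin\pi\beta}{d},\qquad d\ceq\cos\pi\beta-\kappa\sin\pi\beta .
\end{equation}

By a \emph{solution} we mean a triple $(f,\kappa,\beta)$, with $\kappa\in\R$ and $|\beta|<1$, that satisfies \eqref{class}--\eqref{vortex} and for which $f$ is injective and $f_\zeta\neq0$ on $\overline\Omega$. The triples $(f,\kappa,\beta)$ and $(f,-\kappa,-\beta)$ describe the same flow, and this flow is irrotational exactly when $\beta=0$. Since $f$ is unbounded, it is measured as in~\cite{CVWW} by the $C^{k+3+\alpha}(\overline\Omega)$ norm of $\im(f-\id)$. This is equivalent to the $C^{k+2+\alpha}(\overline\Omega)$ norm of $f_\zeta-1$.

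\subsection{Statement of results}

\begin{theorem}[Wave-borne point vortices]\label{main}
For every $F^2>1$ there is a continuously parameterized curve of solutions
\[
 \Curve=\{(f(s),\kappa(s),\beta(s)):s\in\R\}
\]
with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{(Local uniqueness)} At $s=0$ the curve passes through the uniform flow $(\id,0,0)$. It contains every solution, irrotational or not, in some neighborhood of that flow.
\item \textup{(Limiting behavior)} Either $\Curve$ is a closed loop, meaning that the parameterization is periodic, or
\begin{equation}\label{blowup}
 \lim_{s\to\pm\infty}\partial_\zeta f(s)(i)=\infty .
\end{equation}
A closed loop contains a nontrivial irrotational solitary wave, and can occur only if $F^2<2$. In both cases, the zeros of $s\mapsto\gamma(s)$ form a discrete set.
\item \textup{(Symmetry and monotonicity)} Along $\Curve$, the streamlines and $\uu$ are even in $x$, and $\vv$ is odd in $x$. Except at the uniform flow,
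\[
 \vv<0\qquad\text{in }(\mathscr D\cup\mathscr S)\cap\{x>0\}.
\]
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.1]{CVWW}, where \eqref{blowup} is replaced by the weaker assertion
\[
 \limsup_{s\to\pm\infty}\Bigl(\sup_\Gamma\Bigl(|\partial_\zeta f(s)|+\frac1{|\partial_\zeta f(s)|}\Bigr)+|\gamma(s)|\Bigr)=\infty .
\]
In fact only the first of these three terms can be unbounded; see Remark~\ref{circulation}. The desingularization of these waves into hollow vortices, \cite[Theorem~1.2]{CVWW}, is a separate local result which we do not revisit.

Earlier constructions of solitary waves carrying point vortices either rely on surface tension, as in Shatah, Walsh, and Zeng~\cite{SWZ} and Varholm~\cite{Varholm}, or omit gravity, as in Crowdy's exact solutions~\cite{Crowdy}. More recent work with surface tension includes~\cite{Slease,DuZou}. The problem in which the vortex is held in place, so that the equilibrium condition is dropped, goes back to Ter-Krikorov~\cite{TK}.

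Our proof keeps the overall scheme of~\cite{CVWW}, namely analytic continuation from $\beta=0$ within a class of monotone waves. The devices with which we carry it out also have a history. The unknown $\log f_\zeta$ is essentially Levi-Civita's, and his method has been applied numerically to a fixed vortex in~\cite{ZSS}. Equation~\eqref{nekrasov} is a forced form of Nekrasov's equation, whose positivity underlies the irrotational theories of Keady and Norbury~\cite{KN} and Amick and Toland~\cite{AT}. Lemma~\ref{open} adapts the maximum principle on sets of small measure~\cite{BN}, in the integral form of~\cite{CLO}. Formula~\eqref{outer} describes the flow without gravity, and it reproduces Crowdy's solitary wave when $g=0$. The flow force comes from Benjamin and Lighthill~\cite{BL}, and Step~3 of Lemma~\ref{compact} is a quantitative substitute for its use in excluding bores, as in~\cite{CWW}. Lemma~\ref{starr} is Starr's bound~\cite{Starr}, with a known proof; see~\cite{KP} and \cite[Section~2]{LW}.

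\subsection{Outline of the proof and plan of the article}

In Section~\ref{small}, we reduce the problem to one equation for $\tau=\log|f_\zeta|$ on $\Gamma$. It involves a smoothing operator $K$, given by convolution with a probability density. The linearization at the uniform flow is $-(1-gK)$, which is inverted by a Neumann series. At any other solution it is a compact perturbation of an invertible operator.

In Section~\ref{large}, we call a solution monotone if the angle of descent of its surface lies in $[0,\pi]$ for $\xi>0$. This condition is plainly closed. One integral inequality shows that it is also open, and it covers the crest, the far field, the uniform flow, and the irrotational waves at once. We then show that the monotone solutions obeying a given bound on $\tau(0)$ form a compact set. Theorem~\ref{main} follows by analytic continuation.

Several ingredients of the original proof are thus no longer needed. For monotonicity, these are the expansion of the small waves, the local analysis at the vortex, Serrin's corner lemma, and the Craig--Sternberg theorem~\cite{CS}. For the limiting behavior, they are the Fredholm theory of elliptic operators on unbounded domains, the extraction and exclusion of fronts, and Lieberman's nonlinear estimates~\cite{Lieberman}. The injectivity of $f$ and the bound $F^2<2$, both obtained by citation in~\cite{CVWW}, are proved here in a few lines. Besides the maximum principle and Hopf's lemma for harmonic functions, we quote two results, which are stated in Appendix~\ref{quoted}.

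\subsection{Notation}

Functions on $\Gamma$ are regarded as functions of $\xi$, and a prime denotes $d/d\xi$. We write $Q\ceq(0,\infty)\times(0,1)$ and $\Gamma_+\ceq(0,\infty)\times\{1\}$. H\"older norms are global. The space $C_0^{j+\alpha}$ consists of those elements of $C^{j+\alpha}$ that tend to zero as $|\xi|\to\infty$; by interpolation, so do their derivatives of order at most $j$. Our basic space is the Banach algebra
\[
 \X\ceq\{\tau\in C_0^{k+2+\alpha}(\R):\tau\text{ is real and even}\}.
\]
By the Arzel\`a--Ascoli theorem and interpolation, a subset of $\X$ is precompact if it is bounded in $C^{k+3+\alpha}$ and its elements decay uniformly at infinity.

\section{Small solitary waves with a point vortex}\label{small}

\subsection{Abstract operator equation}

For real $\varphi\in C^{\alpha}(\R)$, consider the Schwarz integral
\begin{equation}\label{schwarz}
 E\varphi(\zeta)\ceq\int_\R\frac{\varphi(t)\,dt}{2\cosh(\frac\pi2(\zeta-t))},\qquad\zeta\in\Omega .
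\end{equation}
By Theorem~\ref{privalov}, this is the unique bounded holomorphic function that is real on $\R$ and has real part $\varphi$ on $\Gamma$. The operator $E$ commutes with differentiation. If $\varphi$ is even then so is $E\varphi$, which is therefore real on both axes. Since $E1=1$ and
\begin{equation}\label{modulus}
 |\cosh(\tfrac\pi2(t+i\eta))|^2=\sinh^2(\tfrac\pi2t)+\cos^2(\tfrac\pi2\eta),
\end{equation}
we have
\begin{equation}\label{oscillation}
 \sup_{|\eta|\le1}|E\varphi(\xi+i\eta)-\varphi(\xi)|\le\int_\R\frac{|\varphi(\xi-t)-\varphi(\xi)|}{2|\sinh(\frac\pi2t)|}\,dt .
\end{equation}
In particular, by dominated convergence, $E$ preserves decay at infinity.

If $H$ is holomorphic, continuous up to the boundary, and real on $\{\eta=0\}$, Cauchy's theorem shows that its depth average
\begin{equation}\label{average}
 \langle H\rangle(\xi)\ceq\int_0^1\re H(\xi+i\eta)\,d\eta
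 \qquad\text{satisfies}\qquad \langle H\rangle'(\xi)=\im H(\xi+i).
\end{equation}
Define $K\varphi\ceq\langle E\varphi\rangle$. By \eqref{average} and Theorem~\ref{privalov}, $K$ is bounded $C^{j+\alpha}\to C^{j+1+\alpha}$ for every $j\ge0$. Integrating the kernel in \eqref{schwarz} with respect to $\eta$ gives
\begin{equation}\label{kernel}
 K\varphi=G*\varphi,\qquad G(t)\ceq\frac1\pi\log\coth\frac{\pi|t|}4 .
\end{equation}
The function $G$ is positive, square integrable, and decreasing in $|t|$, with $\int G=K1=1$.

Given $(\tau,\beta)\in\X\times(-1,1)$, we now set
\[
 \phi\ceq E\tau,\qquad f(\zeta)\ceq\int_0^\zeta e^{\phi},\qquad\kappa\ceq\frac{\phi_\zeta(i\beta)}{\pi i}\in\R .
\]
Then \eqref{class} and the first equation in \eqref{vortex} hold automatically, and $f_\zeta\ne0$. By \eqref{average},
\[
 f_\zeta=e^{\tau-i\theta}\quad\text{on }\Gamma,\qquad\text{where }\theta\ceq-(K\tau)'=-K\tau' .
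\]
The odd function $\theta$ is the angle at which the surface descends. Uniqueness gives $f_\zeta-1=E(e^\tau\cos\theta-1)$, so the elevation of the surface is
\begin{equation}\label{elevation}
 w\ceq\im f|_\Gamma-1=\langle f_\zeta-1\rangle=K(e^\tau\cos\theta-1).
\end{equation}
Let $\Open\subset\X\times(-1,1)$ be the open set where $d>0$. There we define $\gamma$, $m$, and $a$ by \eqref{potential}--\eqref{vortex}, so that
\begin{equation}\label{signs}
 m=\frac{2\sin^2\pi\beta}{d}\ge0,\qquad a\ge1,\qquad a'\le0\quad\text{on }(0,\infty).
\end{equation}
The speed on the surface is $q\ceq ae^{-\tau}$, and the one remaining equation \eqref{bernoulli} becomes
\begin{equation}\label{operator}
 \F(\tau,\beta)\ceq\tfrac12(q^2-1)+gw=0 .
\end{equation}

The map $\F\colon\Open\to\X$ is real analytic. Indeed, $\kappa$ is linear in $\tau$ and analytic in $\beta$ by Cauchy's estimates, and the other operations are bounded linear maps or convergent power series in H\"older algebras. As $\kappa$ is odd in $\beta$, we also have $\F(\tau,-\beta)=\F(\tau,\beta)$. A zero of $\F$ gives a solution as soon as $f$ is injective, which we verify in Lemma~\ref{injective}.

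\subsection{Local bifurcation and Fredholmness}

\begin{lemma}[Linearization]\label{fredholm}
The operator $\F_\tau$ is invertible at $(0,0)$, and Fredholm of index $0$ at every zero of $\F$.
\end{lemma}

\begin{proof}
Differentiating \eqref{operator} and regrouping, we obtain
\[
 \F_\tau\dot\tau=-q^2(1-gK)\dot\tau+g(1-q^2)K\dot\tau
 +gK\bigl((e^\tau\cos\theta-1)\dot\tau+e^\tau\sin\theta\,K\dot\tau'\bigr)+R\dot\tau .
\]
Here $R$ accounts for the dependence of $a$ on the number $\kappa$, so it has rank at most one and vanishes when $\beta=0$. Convolution with a probability density has norm at most $1$ on $\X$, and $g<1$. The first term is therefore invertible, and at $(0,0)$ it is the only term present.

At a zero of $\F$ we have $1-q^2=2gw\in C_0^{k+3+\alpha}$. The coefficients $e^\tau\cos\theta-1$ and $e^\tau\sin\theta$ decay as well. Hence the second and third terms map the unit ball of $\X$ to a bounded, uniformly decaying subset of $C^{k+3+\alpha}$, and so they are compact.
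\end{proof}

\begin{corollary}[Small-amplitude waves]\label{local}
Near $(0,0)$, the zeros of $\F$ form a real-analytic graph $\Curve_{\mathrm{loc}}$ over an interval of values of $\beta$. Every solution close enough to $(\id,0,0)$ comes from a point of $\Curve_{\mathrm{loc}}$.
\end{corollary}

\begin{proof}
The first statement is the implicit function theorem. If $(f,\kappa,\beta)$ is a solution near $(\id,0,0)$, then $\tau\ceq\log|f_\zeta|\big|_\Gamma$ is small in $\X$ and $\log f_\zeta=E\tau$. Thus $(\tau,\beta)$ is a small zero of $\F$.
\end{proof}

\section{Large solitary waves with a point vortex}\label{large}

\subsection{Monotonicity}

Let $\F(\tau,\beta)=0$. We have $w'=\im f_\zeta$ on $\Gamma$ and $q^2=1-2gw$, whence
\begin{equation}\label{slopes}
 w'=-e^\tau\sin\theta,\qquad\frac{q'}q=V\sin\theta,\qquad\text{where }V\ceq\frac{ge^\tau}{q^2}.
\end{equation}
Note that $V>0$, and that $V\to g<1$ at infinity. Inserting $\tau=\log a-\log q$ into $\theta=-K\tau'$ and using oddness, we find
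\begin{equation}\label{nekrasov}
 \theta(\xi)=\int_0^\infty\bigl(G(\xi-t)-G(\xi+t)\bigr)\Bigl(-\frac{a'}a+V\sin\theta\Bigr)(t)\,dt .
\end{equation}
For $\xi,t>0$, the kernel here lies between $0$ and $G(\xi-t)$.

\begin{definition}
A zero of $\F$ is \emph{monotone} if $0\le\theta\le\pi$ on $(0,\infty)$. We denote the set of monotone zeros by $\M$.
\end{definition}

The set $\M$ is closed in $\Open$, contains $(0,0)$, and is invariant under $\beta\mapsto-\beta$.

\begin{lemma}[Strict monotonicity]\label{strict}
If $(\tau,\beta)\in\M\setminus\{(0,0)\}$, then $0<\theta<\pi$ on $(0,\infty)$ and $\im(W_\zeta/f_\zeta)>0$ on $Q\cup\Gamma_+$.
\end{lemma}

\begin{proof}
Since $\im\cosh\pi\zeta>0$ in $Q$, we see from \eqref{potential} and \eqref{signs} that either $W_\zeta\equiv1$ or $\im W_\zeta>0$ in $Q$. We may thus take $\arg W_\zeta\in[0,\pi)$ and define the bounded harmonic function
\[
 \Theta\ceq\arg\frac{W_\zeta}{f_\zeta}=\arg W_\zeta-\im\phi\qquad\text{in }Q.
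\]
It equals $\theta$ on $\Gamma_+$. On the axes and at infinity $\im\phi$ vanishes, so all limit values of $\Theta$ there lie in $[0,\pi]$, even at the vortex. By the maximum principle, $0\le\Theta\le\pi$. The Cauchy--Riemann equations and \eqref{slopes} give
\[
 \Theta_\eta=q'/q=V\sin\Theta\qquad\text{on }\Gamma_+ .
\]
If $\Theta$ took the value $0$ or $\pi$ in $Q\cup\Gamma_+$, it would therefore be constant, by the strong maximum principle or Hopf's lemma. Then $W_\zeta/f_\zeta$ would be constant, and equal to its limit $1$. In that case $W_\zeta$ has no pole, so $\beta=0$ and $f_\zeta\equiv1$, which was excluded.
\end{proof}

As $\theta$ is continuous, odd, and decaying, it follows that $\sup|\theta|<\pi$ at each point of $\M$.

\begin{lemma}[Injectivity]\label{injective}
If $(\tau,\beta)\in\M$, then $f=x+iy$ is injective on $\overline\Omega$. Moreover, $x$ has the sign of $\xi$ and $y$ has the sign of $\eta$.
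\end{lemma}

\begin{proof}
The maximum principle gives $0\le-\im\phi<\pi$ on $\overline Q$. So $f_\zeta$ maps $\overline Q$ into the convex set $\{\im z<0\}\cup(0,\infty)$, which omits $0$. Each difference quotient of $f$ on $\overline Q$ is an average of $f_\zeta$ over a segment, and hence $f$ is injective on $\overline Q$. (This is the Noshiro--Warschawski argument.) Also $x_\eta=-y_\xi\ge0$ on $\overline Q$, and $f_\zeta>0$ on $\R$, so
\[
 x(\xi,\eta)\ge x(\xi,0)>0\quad\text{if }\xi>0,\qquad y(\xi,\eta)\ge\lim_{t\to\infty}y(t,\eta)=\eta
\]
on $\overline Q$. The claim about signs follows by symmetry. Two points with the same image must then lie in the same closed quadrant of $\overline\Omega$, and so they coincide.
\end{proof}

\begin{lemma}[Open property]\label{open}
The set $\M$ is relatively open in $\F^{-1}(0)$.
\end{lemma}

\begin{proof}
Let $(\tau_n,\beta_n)$ be zeros of $\F$ converging to $(\tau,\beta)\in\M$. Then $\theta_n\to\theta$ and $V_n\to V$ uniformly, and $\sup|\theta_n|<\pi$ for large $n$. Put
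\[
 N_n\ceq\{\xi>0:\theta_n(\xi)<0\},\qquad\mu_n\ceq\sup_{\xi\ge0}(-\theta_n(\xi))\ge0 .
\]
Fix $\nu\in(g,1)$ and let $B\ceq\{V>(g+\nu)/2\}$. This set is bounded, and $V_n\le\nu$ outside it for large $n$. We claim that the measure $|N_n\cap B|$ tends to $0$. If $(\tau,\beta)=(0,0)$, then $V\equiv g$ and $B$ is empty. Otherwise $\theta>0$ on $(0,\infty)$ by Lemma~\ref{strict}, and dominated convergence applies.

On $(0,\infty)$ we have $-a_n'/a_n\ge0$ and $\sin\theta_n\ge-\mu_n\mathbf 1_{N_n}$. Therefore \eqref{nekrasov} yields
\[
 \mu_n\le\mu_n\sup_{\xi>0}\int_{N_n}G(\xi-t)V_n(t)\,dt
 \le\mu_n\Bigl(\nu+\|V_n\|_{L^\infty}\|G\|_{L^2}|N_n\cap B|^{1/2}\Bigr).
\]
The last factor is eventually less than $1$. Then $\mu_n=0$, and $(\tau_n,\beta_n)\in\M$.
\end{proof}

\subsection{Uniform regularity and compactness}

Every zero of $\F$ satisfies
\begin{equation}\label{force}
 \langle f_\zeta\rangle=1+w,\qquad\langle W_\zeta^2/f_\zeta\rangle=1-w+gw^2\qquad\text{for }\xi>0 .
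\end{equation}
The first identity is \eqref{elevation}. The second expresses the constancy of the flow force. To prove it, note that $W_\zeta^2/f_\zeta=q^2\overline{f_\zeta}$ on $\Gamma$. By \eqref{average}, both sides then have derivative $-(1-2gw)w'$, and both tend to $1$ at infinity.

\begin{lemma}[Compactness]\label{compact}
For each $M>1$, the set $\M_M\ceq\{(\tau,\beta)\in\M:e^{\tau(0)}\le M\}$ is compact.
\end{lemma}

\begin{proof}
All bounds and constants $C$ below are uniform on $\M_M$. By \eqref{signs} and \eqref{slopes}, both $w$ and $\tau=\log a-\log q$ are nonincreasing on $(0,\infty)$, and they vanish at infinity. Together with $q^2=1-2gw$, this gives
\begin{equation}\label{bounds}
 0\le w<\frac1{2g},\qquad 1\le a\le e^\tau\le M,\qquad\frac1M\le q\le1,\qquad V\le M^3,\qquad m\le2M .
\end{equation}

\emph{Step 1: the vortex stays away from $\Gamma$.} Let
\[
 Z\ceq\cosh\tfrac{\pi\zeta}2,\qquad r\ceq\cos\tfrac{\pi\beta}2,\qquad\sigma\ceq\sin\tfrac{\pi\beta}2,\qquad p\ceq\sqrt{r^2+m/2}.
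\]
We have $\re Z\ge0$ on $\overline\Omega$, and $Z=i\sinh\frac{\pi\xi}2$ on $\Gamma$. Since $\cosh\pi\xi+\cos\pi\beta=2(\sinh^2\frac{\pi\xi}2+r^2)$, it follows that $a=|Z+p|^2/|Z+r|^2$ on $\Gamma$. Consequently
\begin{equation}\label{outer}
 E\log a=2\log\frac{Z+p}{Z+r},\qquad\frac pr=\sqrt{a(0)}\le\sqrt M .
\end{equation}
Differentiating $\phi=E\log a-E\log q$ at $i\beta$, where $Z=r$ and $Z_\zeta=\frac\pi2i\sigma$, we get
\[
 \kappa=\sigma\Bigl(\frac1{p+r}-\frac1{2r}\Bigr)+\rho,\qquad\rho\ceq-\frac1{\pi i}E(V\sin\theta)(i\beta).
\]
By \eqref{modulus}, $|\cosh(\frac\pi2(i\beta-t))|^2\ge2r|\sinh\frac{\pi t}2|$, and so $|\rho|\le Cr^{-1/2}$. Hence
\[
 0<d=r^2-\sigma^2-2r\sigma\kappa=r^2-2r\sigma\rho-\frac{2\sigma^2}{1+p/r}
 \le r^2+C\sqrt r-\frac{2(1-r^2)}{1+\sqrt M}.
\]
The right-hand side is negative for small $r$. Thus $|\beta|$ is bounded away from $1$.

\emph{Step 2: derivative bounds.} By Step~1 and $m\le2M$, the explicit function $\log a$ is bounded in every H\"older space. In particular $\tau'=a'/a-V\sin\theta$ is bounded, so $\tau$ is bounded in $C^\alpha$. Suppose that $\tau$ is bounded in $C^{j+\alpha}$. Then so is $\theta=-(K\tau)'$, and \eqref{elevation} bounds $w$ in $C^{j+1+\alpha}$. Because
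\[
 \tau=\log a-\tfrac12\log(1-2gw),\qquad 1-2gw\ge M^{-2},
\]
$\tau$ is bounded in $C^{j+1+\alpha}$ too. By induction, it is bounded in $C^{k+3+\alpha}$.

\emph{Step 3: uniform decay.} Write $A_1\approx A_2$ if $\|A_1-A_2\|_{L^1(1,\infty)}\le C$. Such relations between uniformly bounded functions may be added and multiplied. Since $\tau$ is even and monotone on $(0,\infty)$,
\[
 \|\tau(\cdot-t)-\tau\|_{L^1}\le|t|\,\|\tau'\|_{L^1}\le2|t|\log M .
\]
Integrating \eqref{oscillation} in $\xi$ therefore shows that $\sup_\eta|\phi(\cdot+i\eta)-\tau|\approx0$. Moreover $0\le\re\phi\le\log M$, and $|W_\zeta-1|\le Ce^{-\pi\xi}$ for $\xi\ge1$. Up to $\approx$, we may thus replace $f_\zeta$ by $e^\tau$, and $W_\zeta$ and $a$ by $1$, in \eqref{force} and \eqref{operator}:
\[
 1+w\approx e^\tau,\qquad 1-w+gw^2\approx e^{-\tau},\qquad1-2gw\approx e^{-2\tau}.
\]
Eliminating $\tau$ gives $(1+w)(1-w+gw^2)\approx1$ and $(1+w)(1-2gw)\approx1-w+gw^2$, that is,
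\[
 gw^3\approx(1-g)w^2,\qquad 3gw^2\approx2(1-g)w .
\]
Multiply the second relation by $w$ and compare it with the first. The result is $3(1-g)w^2\approx2(1-g)w^2$. As $g<1$, we conclude in turn that $w^2\approx0$, $w\approx0$, and $e^\tau-1\approx0$. Hence $\int_0^\infty\tau\le C$, and monotonicity gives $0\le\tau(\xi)\le C/|\xi|$.

\emph{Step 4: conclusion.} By Steps~1--3, every sequence in $\M_M$ has a subsequence converging in $\X\times(-1,1)$. The inequality $\sin^2\pi\beta\le Md$, which follows from \eqref{signs} and \eqref{bounds}, passes to the limit. It shows that $d>0$ there if $\beta\ne0$, while $d=1$ if $\beta=0$. So the limit lies in $\Open$, and hence in $\M_M$.
\end{proof}

\subsection{On the closed loop alternative}

A loop will contain a nontrivial point of $\M$ with $\beta=0$. The identities \eqref{force} restrict the Froude number of any such wave.

\begin{lemma}[Starr's bound]\label{starr}
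If $(\tau,0)\in\M$ and $\tau\ne0$, then $F^2<2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{strict} and \eqref{slopes}, $h\ceq w(0)>0$. Since $W_\zeta\equiv1$, the identities \eqref{force} extend to $\xi=0$, where $f_\zeta$ is real and positive. The Cauchy--Schwarz inequality gives
\[
 1\le\langle f_\zeta\rangle(0)\,\langle1/f_\zeta\rangle(0)=(1+h)(1-h+gh^2)=1+h^2\bigl(gh-(1-g)\bigr).
\]
So $1-g\le gh$. But $2gh=1-q(0)^2<1$, and therefore $g>\frac12$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}
By Lemma~\ref{open}, there is an open set $\mathscr U\subset\Open$ in which the zero set of $\F$ is exactly $\M$. By Lemma~\ref{compact}, $\M$ meets every closed ball in a compact set. In view of Lemma~\ref{fredholm}, Theorem~\ref{continuation} applies to $\F|_{\mathscr U}$. It furnishes a curve $c=(\tau,\beta)\colon[0,\infty)\to\M$, for which there are two possibilities.

Suppose first that $\|c(s)\|\to\infty$. Extend $c$ to $\R$ by $c(-s)\ceq(\tau(s),-\beta(s))$. Each $\M_M$ is bounded, so $\partial_\zeta f(s)(i)=e^{\tau(s)(0)}\to\infty$ as $s\to\pm\infty$. This is \eqref{blowup}.

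Otherwise $c$ first returns to the origin at some $T>0$, and we extend it $T$-periodically to $\R$. For $s<T$ close to $T$, the point $c(s)$ lies on $\Curve_{\mathrm{loc}}\setminus\{(0,0)\}$, so $\beta(s)\ne0$. If $\beta(s)$ were positive, Corollary~\ref{local} would give $c(s)=c(s_1)$ for a small regular $s_1>0$, contradicting Theorem~\ref{continuation}(iii). Thus $\beta$ is positive just after $0$ and negative just before $T$. It vanishes at some $s_0\in(0,T)$, and $c(s_0)$ is a nontrivial irrotational wave. By Lemma~\ref{starr}, $F^2<2$.

In both cases, let $\Curve$ be the corresponding curve of triples $(f,\kappa,\beta)$. It is continuous by Theorem~\ref{privalov}, and it consists of solutions by Lemma~\ref{injective}. The zeros of $\gamma(s)$ are those of $\beta(s)$, which form a discrete set by Theorem~\ref{continuation}(ii). This completes the proof of (b). Since $\beta$ changes sign at $s=0$, the curve covers $\Curve_{\mathrm{loc}}$ near the origin, and (a) follows from Corollary~\ref{local}.

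Finally, $f$ is odd, $W_\zeta/f_\zeta$ is even, and both commute with complex conjugation. This gives the symmetries in (c). By Lemma~\ref{injective}, $(\mathscr D\cup\mathscr S)\cap\{x>0\}=f(Q\cup\Gamma_+)$. Away from the uniform flow, $\vv\circ f=-\im(W_\zeta/f_\zeta)<0$ on $Q\cup\Gamma_+$ by Lemma~\ref{strict}.
\end{proof}

\begin{remark}[Bounded circulation]\label{circulation}
Although it is not needed above, we record that $|f_\zeta|\ge1$ and $|\gamma|\le7F^2$ on all of $\M$. The first bound holds because $\tau\ge0$. For the second, \eqref{outer} and $q\le1$ give $f_\zeta\ge(Z+p)^2/(Z+r)^2$ on the segment from $0$ to $i$, where $0\le Z\le\frac\pi2(1-\eta)$. As $p^2-r^2=\frac12|\gamma\sigma|r$, we obtain
\[
 \frac{F^2}2>w(0)\ge\int_0^1\frac{p^2-r^2}{(Z+r)^2}\,d\eta\ge\frac{p^2-r^2}{r(r+\pi/2)}\ge\frac{|\gamma\sigma|}{2+\pi}.
\]
This proves the claim when $|\beta|\ge\frac14$. For $0<\beta\le\frac14$, we have $\pi\kappa=\partial_\xi\im\phi(i\beta)\le0$, because $\im\phi$ is nonpositive in $Q$ and vanishes on the imaginary axis. Then $d\ge\cos\pi\beta$ and $|\gamma|\le4\tan\pi\beta\le4$. Negative $\beta$ is covered by symmetry.
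\end{remark}

\appendix

\section{Quoted results}\label{quoted}

The first result combines the Schwarz formula for a strip with the Plemelj--Privalov theorem~\cite[Chapter~2]{Mus}. The latter applies because the kernel in \eqref{schwarz} decays exponentially and, on $\overline\Omega$, is singular only at the simple poles $\pm i$.

\begin{theorem}[Schwarz, Privalov]\label{privalov}
For each integer $j\ge0$, the operator $E$ in \eqref{schwarz} is bounded from $C^{j+\alpha}(\R)$ to $C^{j+\alpha}(\overline\Omega)$. If $\varphi$ is real, then $E\varphi$ is the only bounded continuous function on $\overline\Omega$ that is holomorphic in $\Omega$, real on $\R$, and has real part $\varphi$ on $\Gamma$.
\end{theorem}

The second is the continuation theorem of Dancer~\cite{Dancer} and Buffoni and Toland~\cite[Theorem~9.1.1]{BT}, written as a global implicit function theorem. The proof in~\cite{CVWW} uses a more general version of it, \cite[Theorem~B.1]{CWWfronts}, which allows compactness and Fredholmness to fail.

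\begin{theorem}[Analytic continuation]\label{continuation}
Let $\X$ be a real Banach space and $\mathscr U\subset\X\times\R$ an open neighborhood of the origin. Let $\F\colon\mathscr U\to\X$ be a real-analytic function of $(\tau,\beta)$ with $\F(0,0)=0$. Assume that $\F_\tau$ is invertible at the origin and Fredholm of index $0$ on $\F^{-1}(0)$, and that $\F^{-1}(0)$ meets every closed ball in a compact set. Then there is a continuous curve $c=(\tau,\beta)\colon[0,\infty)\to\F^{-1}(0)$, with $c(0)=0$ and $\beta(s)>0$ for small $s>0$, such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Near each $s>0$, the curve is real analytic after a homeomorphic change of parameter.
\item Outside a set without accumulation points, every $s$ is \emph{regular}: $\beta(s)\ne0$ and $\F_\tau(c(s))$ is invertible.
\item Either $\|c(s)\|\to\infty$ as $s\to\infty$, or there is a least $T>0$ with $c(T)=0$. In the second case $c$ is $T$-periodic, and if $c(s_1)=c(s_2)$ with $s_1$ regular, then $s_1-s_2\in T\mathbb Z$.
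\end{enumerate}
\end{theorem}

The statement in~\cite{BT} concerns bifurcation from a line of trivial solutions. To obtain the form above, apply it on $\R\times\mathscr U$ to
\[
 \mathscr G\bigl(\lambda,(\tau,\beta)\bigr)\ceq\bigl(\F(\tau,\beta),\,\beta(\beta-\lambda)\bigr).
\]
This map vanishes when $(\tau,\beta)=0$, and has a simple transversal bifurcation at $\lambda=0$. The identity $\lambda=\beta$ holds on the local branch, and hence on the whole global branch by local analyticity. There $\mathscr G_{(\tau,\beta)}$ is triangular with diagonal entries $\F_\tau$ and $\beta$, so it is invertible exactly at the regular points. The remaining alternative in~\cite{BT}, that the branch approaches the boundary of the domain, forces $\|c(s)\|\to\infty$ under our compactness hypothesis.

\begin{thebibliography}{99}

\bibitem{AT} C.~J. Amick and J.~F. Toland, \emph{On solitary water-waves of finite amplitude}, Arch. Rational Mech. Anal. \textbf{76} (1981), 9--95.

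\bibitem{BL} T.~B. Benjamin and M.~J. Lighthill, \emph{On cnoidal waves and bores}, Proc. Roy. Soc. London Ser. A \textbf{224} (1954), 448--460.

\bibitem{BN} H. Berestycki and L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. \textbf{22} (1991), 1--37.

\bibitem{BT} B. Buffoni and J. Toland, \emph{Analytic Theory of Global Bifurcation}, Princeton University Press, 2003.

\bibitem{CVWW} R.~M. Chen, K. Varholm, S. Walsh, and M.~H. Wheeler, \emph{Vortex-carrying solitary gravity waves of large amplitude}, Comm. Math. Phys. (2025). Theorem numbers refer to arXiv:2404.08074, April 2024.

\bibitem{CWW} R.~M. Chen, S. Walsh, and M.~H. Wheeler, \emph{Existence and qualitative theory for stratified solitary water waves}, Ann. Inst. H. Poincar\'e C \textbf{35} (2018), 517--576.

\bibitem{CWWfronts} R.~M. Chen, S. Walsh, and M.~H. Wheeler, \emph{Global bifurcation for monotone fronts of elliptic equations}, arXiv:2005.00651.

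\bibitem{CLO} W. Chen, C. Li, and B. Ou, \emph{Classification of solutions for an integral equation}, Comm. Pure Appl. Math. \textbf{59} (2006), 330--343.

\bibitem{CS} W. Craig and P. Sternberg, \emph{Symmetry of solitary waves}, Comm. Partial Differential Equations \textbf{13} (1988), 603--633.

\bibitem{Crowdy} D.~G. Crowdy, \emph{Exact solutions for steadily travelling water waves with submerged point vortices}, J. Fluid Mech. \textbf{954} (2023), A47.

\bibitem{Dancer} E.~N. Dancer, \emph{Global structure of the solutions of non-linear real analytic eigenvalue problems}, Proc. London Math. Soc. (3) \textbf{27} (1973), 747--765.

\bibitem{DuZou} L. Du and C. Zou, \emph{Capillary--gravity water waves with compactly supported vorticity II. Continuation and folds of the solution curve}, arXiv:2610.39163.

\bibitem{KN} G. Keady and J. Norbury, \emph{On the existence theory for irrotational water waves}, Math. Proc. Cambridge Philos. Soc. \textbf{83} (1978), 137--157.

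\bibitem{KP} G. Keady and W.~G. Pritchard, \emph{Bounds for surface solitary waves}, Proc. Cambridge Philos. Soc. \textbf{76} (1974), 345--358.

\bibitem{Lieberman} G.~M. Lieberman, \emph{Two-dimensional nonlinear boundary value problems for elliptic equations}, Trans. Amer. Math. Soc. \textbf{300} (1987), 287--295.

\bibitem{LW} E. Lokharu and J. Weber, \emph{An improved upper bound for the Froude number of irrotational solitary water waves}, arXiv:2502.18181.

\bibitem{Mus} N.~I. Muskhelishvili, \emph{Singular Integral Equations}, Noordhoff, 1953.

\bibitem{SWZ} J. Shatah, S. Walsh, and C. Zeng, \emph{Travelling water waves with compactly supported vorticity}, Nonlinearity \textbf{26} (2013), 1529--1564.

\bibitem{Slease} G. Slease, S. Walsh, and R. Zhong, \emph{Existence and stability of capillary-gravity wave-borne vortices}, arXiv:2609.29791.

\bibitem{Starr} V.~P. Starr, \emph{Momentum and energy integrals for gravity waves of finite height}, J. Marine Res. \textbf{6} (1947), 175--193.

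\bibitem{TK} A.~M. Ter-Krikorov, \emph{Exact solution of the problem of the motion of a vortex under the surface of a liquid}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{22} (1958), 177--200.

\bibitem{Varholm} K. Varholm, \emph{Solitary gravity-capillary water waves with point vortices}, Discrete Contin. Dyn. Syst. \textbf{36} (2016), 3927--3959.

\bibitem{ZSS} V.~P. Zhitnikov, N.~M. Sherykhalina, and O.~I. Sherykhalin, \emph{Postcritical regimes in the nonlinear problem of vortex motion under the free surface of a weighable fluid}, J. Appl. Mech. Tech. Phys. \textbf{41} (2000), 62--68.

\end{thebibliography}

\end{document}
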